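# A short proof that the Gardiner–Masur compactification is the horofunction compactification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Su proved that the horofunction compactification of the Teichmüller metric is the Gardiner–Masur compactification. We give a short proof from two uniform estimates. Dehn twists recover extremal lengths from distances, and finitely many extremal lengths recover a distance to any prescribed accuracy. The proof uses no Teichmüller rays, no unique ergodicity and no prior result about either boundary. It gives the homeomorphism explicitly in both directions.

## 1. Introduction

Let $S$ be an oriented surface of genus $g$ with $p$ punctures, where $3g-3+p>0$. Let $\mathcal T$ be its Teichmüller space, $d$ the Teichmüller metric, and $o\in\mathcal T$ a base point. Let $\mathcal S$ be the set of homotopy classes of essential, non-peripheral simple closed curves, and let $T_\alpha$ be the Dehn twist about $\alpha\in\mathcal S$. Write

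$$
E_X(\alpha)=\operatorname{Ext}_X(\alpha)^{1/2}=\sup_\sigma\frac{L_\sigma(\alpha)}{\operatorname{Area}(\sigma)^{1/2}},
\qquad D(X,Z)=e^{d(X,Z)}.
$$

Here $\sigma$ ranges over conformal metrics on $X$ of finite positive area, and $L_\sigma(\alpha)$ is the infimum of the $\sigma$-lengths of curves in the class $\alpha$. A mapping class $\varphi$ acts so that $E_{\varphi X}(\varphi\alpha)=E_X(\alpha)$.

The **horofunction compactification** $\mathcal H$ is the closure of the set of functions

$$
h_Z=d(\,\cdot\,,Z)-d(o,Z),\qquad Z\in\mathcal T,
$$

in the topology of locally uniform convergence. These functions are 1-Lipschitz and vanish at $o$, so $\mathcal H$ is compact by the Arzelà–Ascoli theorem.

The **Gardiner–Masur compactification** $\mathcal G$ is the closure of $\{[E_Z]:Z\in\mathcal T\}$ in

$$
\mathbb P=\bigl(\mathbb R_{\ge0}^{\mathcal S}\setminus\{0\}\bigr)/\mathbb R_{>0},
$$

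which carries the quotient of the product topology. The space $\mathbb P$ is Hausdorff. Indeed, any two distinct points are separated by a function $[f]\mapsto f(\alpha)/(f(\beta)+f(\gamma))$ that is defined and continuous on an open set containing both.

**Theorem.** *The correspondence $h_Z\mapsto[E_Z]$ extends to a homeomorphism $\mathcal H\to\mathcal G$. This homeomorphism sends $h$ to $[f_h]$, where*

$$
f_h(\alpha)=\lim_{n\to\infty}\frac{\exp h(T_\alpha^n o)}{n\,E_o(\alpha)}. \tag{1}
$$

*Its inverse sends $[f]$ to the function*

$$
h(X)=\log\sup_{\alpha\in\mathcal S}\frac{f(\alpha)}{E_X(\alpha)}-\log\sup_{\alpha\in\mathcal S}\frac{f(\alpha)}{E_o(\alpha)}. \tag{2}
$$

### Previous proofs

The homeomorphism and formula (2) are due to Liu and Su [LS], who adapted Walsh's argument for Thurston's metric [W1]. They construct the map $\mathcal G\to\mathcal H$, and their proof has two substantial parts.

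- To define the map and prove it continuous, they use a theorem of Miyachi [M1]. It says that Gardiner–Masur boundary points extend continuously to measured foliations, as locally uniform limits of normalized functions $E_Z$. Their suprema run over measured foliations, and equal those in (2) because weighted curves are dense.
- To prove it injective, they evaluate horofunctions along Teichmüller rays. This uses the density of uniquely ergodic foliations, the convergence of the corresponding rays in $\mathcal G$, and Miyachi's characterization of the boundary points that vanish on such a foliation [M2].

Walsh [W2] gave a second proof as part of his study of extremal length along Teichmüller rays. These are the two proofs I know of. Recent work such as [AF, Ma] quotes the theorem from [LS].

### What is new

We construct the map in the opposite direction, by formula (1). The main new ingredient is the inequality

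$$
\bigl|D(T_\alpha^nX,Z)-n\,E_X(\alpha)E_Z(\alpha)\bigr|\le D(X,Z).
$$

It makes (1) converge uniformly on $\mathcal H$, so the map exists and is continuous. Injectivity then comes from one finite open cover of the space of projective measured foliations.

Both estimates concern only points of $\mathcal T$. We never extend a boundary point to measured foliations or follow a geodesic ray, so the results of [M1, M2] are neither assumed nor reproved. Even the compactness of $\mathcal G$, proved in [GM], is a consequence rather than an input.

Several earlier ideas are related to ours.

- Lemma 1 is due to Minsky [Mi] and Gardiner–Masur [GM]. We include its short proof.
- The view of $e^d$ as an intersection number is Miyachi's [M3].
- Limits of Dehn twist orbits in $\mathcal G$ were computed by Fortier Bourque [F, §3], following an idea in [GM]. Here we twist the point at which a horofunction is evaluated, and the error is uniform in the horofunction.
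- Coarse distance formulas using finitely many curves, in the spirit of Lemma 3, appear in Choi–Rafi [CR].

## 2. Classical facts

We use four standard facts. The first three are also background to [LS] and [W2]. The fourth is a textbook inequality about curves.

**(A) Measured foliations** [FLP, R]. Weighted simple closed curves are dense in the space $\mathcal{MF}$ of measured foliations. The projectivization $\mathcal{PMF}$ is compact. The geometric intersection number $i$ extends to a continuous symmetric function on $\mathcal{MF}\times\mathcal{MF}$, homogeneous of degree one in each variable.

**(B) Extremal length of foliations** ([HM, K]; see also [Ga, GM]). Let $X\in\mathcal T$. Every nonzero $\nu\in\mathcal{MF}$ is the vertical foliation $V(q)$ of an integrable holomorphic quadratic differential $q$ on $X$. The function $E_X$ extends continuously to $\mathcal{MF}$, is homogeneous of degree one, and satisfies

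$$
E_X(V(q))^2=\int_X|q|=i\bigl(V(q),V(-q)\bigr).
$$

In particular, $E_X(\nu)>0$ for $\nu\ne0$.

**(C) Kerckhoff's formula** [K]. For all $X,Z\in\mathcal T$,

$$
D(X,Z)=\sup_{\alpha\in\mathcal S}\frac{E_Z(\alpha)}{E_X(\alpha)}.
$$

**(D) The twist inequality** ([FLP, Proposition A.1], [FM, Proposition 3.4]). For all $\alpha,\beta,\gamma\in\mathcal S$ and $n\ge1$,

$$
\bigl|i(T_\alpha^n\beta,\gamma)-n\,i(\alpha,\beta)\,i(\alpha,\gamma)\bigr|\le i(\beta,\gamma).
$$

## 3. Duality and the two estimates

**Lemma 1 (duality).** *For $X\in\mathcal T$ and nonzero $\nu\in\mathcal{MF}$,*

$$
E_X(\nu)=\sup_{\alpha\in\mathcal S}\frac{i(\alpha,\nu)}{E_X(\alpha)}.
$$

*Proof.* Write $\nu=V(q)$ and put $\nu'=V(-q)$. The flat metric $\sigma=|q|^{1/2}$ has area $E_X(\nu)^2$, and the $\sigma$-length of a curve is at least its transverse measure for $V(q)$. Hence

$$
i(\alpha,\nu)\le L_\sigma(\alpha)\le E_X(\alpha)E_X(\nu).
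$$

Conversely, take weighted curves $t_k\alpha_k\to\nu'$. By (A) and (B),

$$
\frac{i(\alpha_k,\nu)}{E_X(\alpha_k)}\longrightarrow\frac{i(\nu',\nu)}{E_X(\nu')}=\Bigl(\int_X|q|\Bigr)^{1/2}=E_X(\nu).\qquad\blacksquare
$$

**Lemma 2 (lengths from distances).** *For all $X,Z\in\mathcal T$, $\alpha\in\mathcal S$ and $n\ge1$,*

$$
\bigl|D(T_\alpha^nX,Z)-n\,E_X(\alpha)E_Z(\alpha)\bigr|\le D(X,Z).
$$

*Proof.* By (C) and Lemma 1 applied at $Z$,

$$
D(X,Z)=\sup_{\beta,\gamma\in\mathcal S}\frac{i(\beta,\gamma)}{E_X(\beta)E_Z(\gamma)}. \tag{3}
$$

Divide (D) by $E_X(\beta)E_Z(\gamma)$. By (3), the two functions of $(\beta,\gamma)$

$$
\frac{i(T_\alpha^n\beta,\gamma)}{E_X(\beta)E_Z(\gamma)}
\qquad\text{and}\qquad
n\,\frac{i(\alpha,\beta)}{E_X(\beta)}\,\frac{i(\alpha,\gamma)}{E_Z(\gamma)}
$$

differ everywhere by at most $D(X,Z)$. Hence so do their suprema.

The first supremum is $D(T_\alpha^nX,Z)$ by (3), because $E_X(\beta)=E_{T_\alpha^nX}(T_\alpha^n\beta)$ and $T_\alpha^n$ permutes $\mathcal S$. The second is $nE_X(\alpha)E_Z(\alpha)$ by Lemma 1. $\blacksquare$

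**Lemma 3 (distances from finitely many lengths).** *For each $X\in\mathcal T$ and $c\in(0,1)$, there is a finite set $F\subset\mathcal S$ such that*

$$
c\,D(X,Z)\le\max_{\alpha\in F}\frac{E_Z(\alpha)}{E_X(\alpha)}\qquad\text{for all }Z\in\mathcal T.
$$

*Proof.* By Lemma 1, the open sets

$$
U_\alpha=\{[\nu]: i(\alpha,\nu)>c\,E_X(\alpha)E_X(\nu)\},\qquad\alpha\in\mathcal S,
$$

cover the compact space $\mathcal{PMF}$. Let $F$ index a finite subcover.

Given $Z\in\mathcal T$ and $\gamma\in\mathcal S$, choose $\alpha\in F$ with $[\gamma]\in U_\alpha$. Using Lemma 1 at $Z$, we get

$$
c\,E_X(\alpha)E_X(\gamma)<i(\alpha,\gamma)\le E_Z(\alpha)E_Z(\gamma).
$$

Thus $c\,E_X(\gamma)/E_Z(\gamma)\le\max_F E_Z/E_X$. By (C), the supremum of the left side over $\gamma$ is $c\,D(Z,X)=c\,D(X,Z)$. $\blacksquare$

## 4. Proof of the theorem

Note that $\exp h_Z(X)=D(X,Z)/D(o,Z)$.

**Step 1: the limit (1) exists and is continuous in $h$.** Fix $\alpha\in\mathcal S$. The functions

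$$
u_n(h)=\frac{\exp h(T_\alpha^no)}{n\,E_o(\alpha)}
$$

are continuous on $\mathcal H$. Take $X=o$ in Lemma 2 and divide by $nE_o(\alpha)D(o,Z)$. This gives

$$
\Bigl|u_n(h_Z)-\frac{E_Z(\alpha)}{D(o,Z)}\Bigr|\le\frac1{n\,E_o(\alpha)}\qquad\text{for all }Z\in\mathcal T.
$$

So $(u_n)$ is uniformly Cauchy on a dense subset of $\mathcal H$, and hence on $\mathcal H$. Its limit $f_h(\alpha)\ge0$ is therefore continuous in $h$, and

$$
f_{h_Z}=E_Z/D(o,Z). \tag{4}
$$

**Step 2: $f_h$ determines $h$.** Fix $X\in\mathcal T$ and $c\in(0,1)$, and take $F$ from Lemma 3. Consider the inequalities

$$
c\,e^{h(X)}\le\max_{\alpha\in F}\frac{f_h(\alpha)}{E_X(\alpha)},
\qquad
\frac{f_h(\beta)}{E_X(\beta)}\le e^{h(X)}\quad(\beta\in\mathcal S).
$$

They hold for every $h=h_Z$, by (4), Lemma 3 and (C). Since $F$ is finite, both sides of each inequality are continuous in $h$. They therefore hold for all $h\in\mathcal H$. As $c<1$ was arbitrary,

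$$
e^{h(X)}=\sup_{\alpha\in\mathcal S}\frac{f_h(\alpha)}{E_X(\alpha)}\qquad\text{for all }h\in\mathcal H,\ X\in\mathcal T. \tag{5}
$$

**Step 3: conclusion.** By (5), $f_h\neq0$. So $\Theta(h)=[f_h]$ defines a map $\mathcal H\to\mathbb P$, which is continuous by Step 1. By (5) and $h(o)=0$, formula (2) recovers $h$ from any positive multiple $f$ of $f_h$. Hence $\Theta$ is injective.

Since $\mathcal H$ is compact and $\mathbb P$ is Hausdorff, $\Theta$ is a homeomorphism onto a closed subset of $\mathbb P$. By (4), $\Theta(h_Z)=[E_Z]$. These points are dense in the image, because the $h_Z$ are dense in $\mathcal H$. The image is therefore $\mathcal G$. $\blacksquare$

## 5. A consequence of the formula

Formula (1) also shows that horofunctions can be compared on a single orbit.

**Corollary.** *Let $\Gamma$ be a subgroup of the mapping class group that contains a positive power of every Dehn twist, for example a subgroup of finite index. Then for all $h,h'\in\mathcal H$,*

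$$
\sup_{\mathcal T}\,(h-h')=\sup_{\Gamma o}\,(h-h').
$$

*In particular, an element of $\mathcal H$ is determined by its restriction to $\Gamma o$.*

*Proof.* Suppose $h\le h'+C$ on $\Gamma o$. For each $\alpha$, take the limit (1) along those $n$ with $T_\alpha^n\in\Gamma$. This gives $f_h\le e^Cf_{h'}$. By (5), $h\le h'+C$ on all of $\mathcal T$. $\blacksquare$
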